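# Length minima of uniform filling curves from Ptolemy's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girondo, González-Diez and Hidalgo proved that the length function of a uniform filling multicurve has its unique minimum at the Belyi surface of the associated dessin d'enfant. Their proof rests on Kerckhoff's theorem that filling multicurves have unique length minima. We give a direct proof of the full result from Ptolemy's identity, the inequality of arithmetic and geometric means, and the textbook properties of quasi-isometries of the hyperbolic plane. Nothing about Teichmüller space is used beyond its definition.

## 1. The theorem and its context

Let $X$ be a closed oriented surface of genus at least 2. A point of the Teichmüller space $T(X)$ is a hyperbolic surface $R$ marked by an orientation-preserving homeomorphism $X\to R$, up to isometry and isotopy. For a multicurve $\Gamma\subset X$, let $\ell_\Gamma(R)$ be the total length of the closed geodesics of $R$ homotopic to its components.

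As in [GGH], $\Gamma$ has finitely many multiple points, its branches cross transversally there, and its complementary faces are discs. Suppose that $\Gamma$ is made into a bipartite graph, a *dessin*, with $N$ edges. The dessin is *uniform of type* $(2l,2m,k)$ if every white vertex has degree $2l$, every black vertex has degree $2m$, and every face has $2k$ sides.

The main case is $l=1$. There the black vertices are the multiple points, and the white vertices are the midpoints of the $N/2$ arcs between them.

The dessin determines a marked surface $S\in T(X)$, its *Grothendieck–Teichmüller point*, and a Belyi function $\beta:S\to\widehat{\mathbb C}$. We construct both in §2.

**Theorem.** *Suppose the dessin of $\Gamma$ is uniform of type $(2l,2m,k)$ with $N$ edges. Define $s>0$ by*

$$
\cosh s=\frac{\cos\frac{\pi}{2l}\cos\frac{\pi}{2m}+\cos\frac{\pi}{k}}{\sin\frac{\pi}{2l}\sin\frac{\pi}{2m}} .
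$$

*Then $\ell_\Gamma(R)\ge Ns$ for every $R\in T(X)$, with equality if and only if $R=S$. The geodesic representative of $\Gamma$ on $S$ has underlying graph $\beta^{-1}([0,1])$.*

For $l=1$ the minimum is

$$
Ns=\frac N2\,\cosh^{-1}\frac{\cos^2\frac{\pi}{2m}+\cos\frac{2\pi}{k}}{\sin^2\frac{\pi}{2m}},
$$

and the statement is the main theorem of [GGH] (Theorem 4 in the arXiv version). For general $l$ it is their Theorem 7.

### Previous proofs

The only proof of the full theorem that I know is that of [GGH]. It passes to a normal cover and then applies two results:

1. Kerckhoff's theorem that the length function of a filling multicurve attains its minimum at exactly one point.
2. The identification of the fixed set of a finite group of mapping classes with the Teichmüller space of the quotient orbifold.

The deduction is short, but the global inequality and its strictness both come from Kerckhoff's theorem. The standard proofs of that theorem combine properness of the length function with a convexity theory. Kerckhoff [Ke] uses convexity along earthquakes and Thurston's earthquake theorem. Wolpert [Wo] uses Weil–Petersson geometry. Bestvina, Bromberg, Fujiwara and Souto [BBFS] use shear coordinates for a maximal lamination.

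There are also isoperimetric approaches to special cases. With only double points and one face, the theorem follows from the work of Gao, Wang and Wang [GWW], which extends results on filling pairs in [AH, SV, Ga]. Behera and Parsad [BP] approach the case of double points by minimizing the total perimeter of $k$-gons of given total area. That method does not cover all uniform types. For example, two regular right-angled pentagons have total area $\pi$ and total perimeter about $10.61$, while one regular pentagon of area $\pi$ has perimeter about $8.42$. So very unequal pentagons can beat equal ones.

### What is new

The statement is due to [GGH], and the contribution here is the proof. It uses neither result 1 nor result 2, and it does not reprove them. It needs no convexity or properness of length functions, and no coordinates, paths or topology on $T(X)$. It does not assume that a minimum exists. Regular and non-regular dessins of all the above types are treated at once.

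Besides elementary hyperbolic geometry and surface topology, we use one textbook fact. Write $d$ for the hyperbolic distance in the unit disc $\mathbb D$.

**Fact** ([BH, I.8.19, III.H.1.7, III.H.3.9]). *Let $f:\mathbb D\to\mathbb D$ lift a homeomorphism between closed hyperbolic surfaces. Then $f$ extends to a homeomorphism of the closed disc, and it maps every geodesic segment $[p,q]$ into a uniformly bounded neighbourhood of $[fp,fq]$.*

The idea is to average the metric of a competitor $R$ over a triangle group, and to look at the geodesics along which the average is most contracted. If $R$ does at least as well as $S$, two such geodesics can cross only when the marking preserves their cross-ratio. Under a triangle group, however, every geodesic crosses one of its translates.

The principle that extremal geodesics should not cross is borrowed from Thurston's work on stretch maps [Th]. Bonahon [Bo] used Ptolemy's identity to characterize hyperbolic structures among geodesic currents. Coset averages and Ptolemy-type inequalities for currents appear, for a different purpose, in [JM]. The closure property in Step 3 below is the one that defines the Ptolemy diagrams of [HJR].

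## 2. The surface $S$

Join a centre of each face to the corners of that face. This cuts $X$ into $2N$ triangles, each with one white corner, one black corner and one face centre. Euler's formula gives

$$
N\Big(\frac1{2l}+\frac1{2m}+\frac1k-1\Big)=\chi(X)<0 .
$$

So there is a hyperbolic triangle $T$ with respective angles $\pi/2l$, $\pi/2m$, $\pi/k$. By the law of cosines, its white–black side has length $s$. Make each of the $2N$ triangles a copy of $T$. The angles around every corner add up to $2\pi$, so we obtain a hyperbolic surface $S$, marked by the identity.

Folding the triangles onto the double of $T$ gives a holomorphic map $\beta:S\to\widehat{\mathbb C}$. We normalize it to send the three kinds of corner to $0,1,\infty$. It is branched only over these points, and $\beta^{-1}([0,1])=\Gamma$. Thus $S$ is the Grothendieck–Teichmüller point.

The edges at each vertex of the dessin are equally spaced, and by transversality each branch of $\Gamma$ enters and leaves along opposite edges. Hence the components of $\Gamma$ are closed geodesics of $S$, and

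$$
\ell_\Gamma(S)=Ns .
$$

Write $S=\mathbb D/K$, and lift the dessin and the triangles to $\mathbb D$. From now on, *vertex* and *edge* refer to the dessin or its lift. Let $\Delta$ be the group of orientation- and colour-preserving isometries of the lifted tiling. It contains $K$, so it is cocompact.

Any one triangle generates the tiling by repeated reflection in sides. So $\Delta$ acts simply transitively on the lifted edges. In particular $[\Delta:K]=N$, and since all degrees are even, $\Delta$ contains the half-turn about every vertex.

Two complete geodesics *cross* if their four endpoints are distinct and alternate on the circle.

**Lemma.** *Every complete geodesic $\alpha$ in $\mathbb D$ crosses one of its $\Delta$-translates.*

*Proof.* The lifted faces are bounded, so $\alpha$ meets an edge $[v,w]$. Let $z,z'$ be the third corners of the two triangles on this edge. They are mirror images, and the angles of $T$ are at most $\pi/2$. So the line $zz'$ meets $[v,w]$ perpendicularly at a point $o$. Interchanging $v$ and $w$ if necessary, we may assume that $v\ne o$ and that $\alpha$ meets $[v,o]$.

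Then $\alpha$ is at least as close to $v$ as the line $zz'$ is, so it subtends at least as large an angle at $v$. The angle $\psi\le\pi$ subtended by $\alpha$ therefore exceeds $\theta=\angle zvz'$.

The rotation through $\theta$ about $v$ belongs to $\Delta$. Seen from $v$, the ends of $\alpha$ lie in directions $0,\psi$, and those of its image in directions $\theta,\psi+\theta$. These alternate, since $0<\theta<\psi<\psi+\theta<2\pi$. ∎

## 3. Proof of the theorem

Suppose that $\ell_\Gamma(R)\le Ns$. We must show that $R=S$ in $T(X)$. Let $f:\mathbb D\to\mathbb D$ lift the marking $S\to R$, so that $f\kappa f^{-1}$ is an isometry for every $\kappa\in K$.

### Step 1. Average the metric

Write $\Delta=Kh_1\sqcup\dots\sqcup Kh_N$ with $h_1=\mathrm{id}$. Put $f_j=f\circ h_j$ and

$$
D(p,q)=\frac1N\sum_{j=1}^N d(f_jp,f_jq),\qquad
r=\liminf_{d(p,q)\to\infty}\frac{D(p,q)}{d(p,q)} .
$$

The $j$-th summand depends only on the coset $Kh_j$, and right multiplication by an element of $\Delta$ permutes the cosets. So $D$ is a continuous $\Delta$-invariant metric on $\mathbb D$. We claim that

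$$
r\le 1. \tag{1}
$$

Let $v_0,v_1,\dots$ be consecutive vertices on a geodesic $L$ of the lifted dessin. The edges $h_j[v_0,v_1]$ project to the $N$ edges of $\Gamma$, once each. So a component $\gamma$ of $\Gamma$ with $e$ edges is covered by $h_jL$ for exactly $e$ indices $j$.

For each such $j$, an element $\kappa\in K$ representing $\gamma$ shifts $h_jL$ by $e$ edges. The isometry $f\kappa f^{-1}$ has translation length $\ell_\gamma(R)$, so $d(f_jv_0,f_jv_n)/n\to\ell_\gamma(R)/e$. Summing over all $j$ gives

$$
\frac{D(v_0,v_n)}{d(v_0,v_n)}\longrightarrow\frac{\ell_\Gamma(R)}{Ns}\le1,
$$

which proves (1).

### Step 2. Find an extremal geodesic

Put

$$
E=D-r\,d,\qquad \mu=\liminf_{d(p,q)\to\infty}E(p,q).
$$

We show that $\mu$ is finite.

*Proof that $\mu>-\infty$.* Let $p\ne q$ be vertices, and let $q'$ be the image of $p$ under the half-turn about $q$. Then $q'$ is a vertex, and

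$$
d(p,q')=2d(p,q),\qquad D(p,q')\le D(p,q)+D(q,q')=2D(p,q).
$$

Repeating this doubling shows that $r\le D(p,q)/d(p,q)$. So $E\ge0$ on pairs of vertices. By cocompactness, every point is within bounded $d$-distance and $D$-distance of a vertex. Hence $E$ is bounded below.

*Proof that $\mu<\infty$.* By the Fact, there is $c\ge0$ such that $d(fp,fq)\ge d(fp,fo)+d(fo,fq)-c$ whenever $o\in[p,q]$. Averaging gives

$$
E(p,q)\ge E(p,o)+E(o,q)-c\qquad (o\in[p,q]).
$$

If $\mu=\infty$, choose $t>0$ such that $E\ge c+1$ whenever $d\ge t$. Cutting a long segment $[p,q]$ into $n=\lfloor d(p,q)/t\rfloor$ equal pieces gives $E(p,q)\ge n$. Then $\liminf E/d\ge1/t>0$, contrary to the definition of $r$.

For distinct $x,y\in\partial\mathbb D$, call the geodesic $xy$ **extremal** if there are sequences $p_n\to x$ and $q_n\to y$ in $\mathbb D$ with $E(p_n,q_n)\to\mu$. The set of extremal geodesics is $\Delta$-invariant, and a diagonal argument shows that it is closed.

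It is also nonempty. Take segments $[p_n,q_n]$ with lengths tending to infinity and $E(p_n,q_n)\to\mu$. Move their midpoints into a fixed compact set by elements of $\Delta$. A subsequence then converges to an extremal geodesic.

### Step 3. Apply Ptolemy's identity

For distinct points $x_1,x_2,x_3,x_4$ in cyclic order on the circle, let $a$ be the cross-ratio

$$
a=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_1-x_3|\,|x_2-x_4|}.
$$

Ptolemy's identity says that

$$
1-a=\frac{|x_2-x_3|\,|x_1-x_4|}{|x_1-x_3|\,|x_2-x_4|}.
$$

In particular $0<a<1$.

**Claim.** *If the diagonals $x_1x_3$ and $x_2x_4$ are extremal, then so are the four sides of the quadrilateral, and $f$ preserves its cross-ratio.*

*Proof.* Let $a_j$ be the cross-ratio of $f_jx_1,\dots,f_jx_4$, which are again in cyclic order. Let $A$ and $B$ be the geometric means of the numbers $a_j$ and $1-a_j$, respectively. By the inequality of arithmetic and geometric means,

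$$
A+B\le1,\quad\text{with equality only if all the } a_j \text{ are equal.} \tag{2}
$$

Let points $p_i\in\mathbb D$ tend to $x_i$ along sequences for which $E_{13}\to\mu$ and $E_{24}\to\mu$. Here $E_{ii'}=E(p_i,p_{i'})$, and we abbreviate distances in the same way. From the formula

$$
\sinh\frac{d(p,q)}2=\frac{|p-q|}{\sqrt{(1-|p|^2)(1-|q|^2)}}
$$

we obtain

$$
d_{12}+d_{34}-d_{13}-d_{24}\to2\log a,\qquad
d_{23}+d_{14}-d_{13}-d_{24}\to2\log(1-a).
$$

The same holds for the points $f_jp_i$, with $a_j$ in place of $a$. Hence

$$
E_{12}+E_{34}\to2\mu+2\log\frac{A}{a^r},\qquad
E_{23}+E_{14}\to2\mu+2\log\frac{B}{(1-a)^r}. \tag{3}
$$

By the definition of $\mu$, each of $E_{12},E_{34},E_{23},E_{14}$ has lower limit at least $\mu$. So $A\ge a^r$ and $B\ge(1-a)^r$. With (1) and (2), this gives

$$
1\;\ge\;A+B\;\ge\;a^r+(1-a)^r\;\ge\;a+(1-a)\;=\;1 .
$$

Equality therefore holds throughout. Thus all the $a_j$ equal $A=a$, and in particular $a_1=a$. Also, both limits in (3) equal $2\mu$, so each of $E_{12},E_{34},E_{23},E_{14}$ tends to $\mu$. ∎

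### Step 4. Show that every geodesic is extremal

Call a subset of $\partial\mathbb D$ a *clique* if any two of its points are joined by an extremal geodesic. By Step 2 and Zorn's lemma, there is a maximal clique $C$ with at least two points. The closure of a clique is a clique, so $C$ is closed.

Suppose $C\ne\partial\mathbb D$, and let $x,z\in C$ be the ends of a complementary arc. By the Lemma, the extremal geodesic $xz$ is crossed by a translate $yw$, which is also extremal. One of its ends, say $y$, lies in that arc, so $y\notin C$.

Let $u\in C$. If $u=w$, then $uy$ is extremal. Otherwise $yw$ separates $u$ from one of $x,z$; call that point $u'$. The extremal geodesics $uu'$ and $yw$ cross, so $uy$ is extremal by Step 3. Thus $C\cup\{y\}$ is a clique, contradicting maximality. Hence $C=\partial\mathbb D$.

### Conclusion

All geodesics are extremal, so by Step 3 the map $f$ preserves the cross-ratio of every cyclically ordered quadruple. It therefore agrees on $\partial\mathbb D$ with an orientation-preserving isometry $M$ of $\mathbb D$.

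For each $\kappa\in K$, the isometries $f\kappa f^{-1}$ and $M\kappa M^{-1}$ agree on the circle, so they are equal. Hence $M$ descends to an isometry $S\to R$, and the geodesic homotopy from $f$ to $M$ descends too. Homotopic homeomorphisms of $X$ are isotopic [FM, Theorem 1.12], so $R=S$ in $T(X)$. Together with $\ell_\Gamma(S)=Ns$, this proves the theorem. ∎
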